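\documentclass[11pt,a4paper]{article}
\usepackage[left=3cm, right=3cm, top=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CA}{\mathcal{C}({\bf A})}
\newcommand{\Ord}{\mathit{Ord}}

\begin{document}

\title{Boolean algebras of conditionals:\\ atoms and probabilities from one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flaminio, Godo and Hosni proved that a positive probability on a finite Boolean algebra has a canonical extension to the associated Boolean algebra of conditionals, and that this extension assigns to each basic conditional its conditional probability. This paper gives a short proof which starts from the defining relations of the algebra. The two-valued homomorphisms of that algebra are themselves conditional probabilities. Hence a single identity on conditional probabilities, familiar from the theory of random orderings, both determines the atoms of the algebra and computes the extension. The proof also covers conditioning events of probability zero.
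\end{abstract}

\section{Introduction and motivation}

A conditional probability $P(a\mid b)$ looks like the probability of an object, ``$a$ given $b$''. As Lewis showed \cite{Lewis}, outside trivial cases such an object cannot be found among the original events. Van Fraassen \cite{vF} and Goodman and Nguyen \cite{GN} found room for it in an infinite product space. Flaminio, Godo and Hosni \cite{FGH} gave a finite solution. To a finite Boolean algebra ${\bf A}$ they attach a Boolean algebra $\CA$, presented by generators $(a\mid b)$ and five families of relations. Their main result \cite[Theorem 6.13]{FGH} says that each positive probability $P$ on ${\bf A}$ has a \emph{canonical extension} $\mu_P$, a positive probability given by an explicit product on the atoms of $\CA$, for which
$$
\mu_P(a\mid b)=P(a\wedge b)/P(b).
$$

Proving this involves two tasks. The algebraic one is to find the atoms of $\CA$ and to decide which of them lie below $(a\mid b)$. The probabilistic one is to add up their weights. The proofs we know carry out the first task by calculations in $\CA$, and then begin a separate argument for the second.

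Our point is that the first task is a special case of the second. A valuation of $\CA$ is a conditional probability with values $0$ and $1$. If the weights are added up using nothing but additivity and the chain rule, the resulting identity applies to valuations as well, and for them it describes the atoms. The entire proof thus comes down to one short induction, used twice.

\subsection*{Structure and summary of contributions}

Section \ref{sec:pre} fixes the definitions and the two textbook facts on which we rely. Section \ref{sec:exp} proves the identity. Section \ref{sec:atoms} applies it to valuations and obtains the atoms. Section \ref{sec:prob} applies it again and obtains the theorem, in the more general form due to Flaminio, Gilio, Godo and Sanfilippo \cite{FGGS23}. No result of \cite{FGH} or \cite{FGGS23} is assumed. For positive probabilities the identity is classical; our contribution is its use in place of the structure theory of $\CA$. Section \ref{sec:related} gives detailed credits and compares the proofs.

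\section{Preliminaries: conditionals and their valuations}\label{sec:pre}

Throughout, ${\bf A}=(A,\wedge,\vee,\neg,\bot,\top)$ is a finite Boolean algebra with $n\geq 1$ atoms, and $A'=A\setminus\{\bot\}$. The letter $\alpha$ always denotes an atom of ${\bf A}$. A probability is \emph{positive} if it vanishes only at the bottom element.

\begin{definition}[{\cite[Definition 3.1]{FGH}}]
The \emph{Boolean algebra of conditionals} $\CA$, with operations $\sqcap,\sqcup,\sim$ and top element $\top_{\mathfrak C}$, is the free Boolean algebra on the symbols $(a\mid b)$, for $a\in A$ and $b\in A'$, modulo the relations
\begin{itemize}
\item[(C1)] $(b\mid b)=\top_{\mathfrak C}$;
\item[(C2)] $(a_1\mid b)\sqcap(a_2\mid b)=(a_1\wedge a_2\mid b)$;
\item[(C3)] ${\sim}(a\mid b)=(\neg a\mid b)$;
\item[(C4)] $(a\wedge b\mid b)=(a\mid b)$;
\item[(C5)] $(a\mid b)\sqcap(b\mid c)=(a\mid c)$ whenever $a\leq b\leq c$.
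\end{itemize}
The generators are called \emph{basic conditionals}. Being finitely generated, $\CA$ is finite.
\end{definition}

A \emph{valuation} of a Boolean algebra is a homomorphism into $\{0,1\}$. We use two standard facts (see, e.g., \cite{GH}).
\begin{itemize}
\item[(F1)] In an algebra given by generators and relations, each assignment of $0$ or $1$ to the generators which respects the relations extends to a unique valuation.
\item[(F2)] The valuations of a finite Boolean algebra correspond bijectively to its atoms, with $h(t)=1$ iff the atom of $h$ lies below $t$. In particular, if $h$ is the only valuation with $h(t)=1$, then $t$ is the atom of $h$.
\end{itemize}

\begin{definition}
A \emph{conditional probability} on ${\bf A}$ is a map $Q:A\times A'\to[0,1]$ such that each $Q(\cdot\mid b)$ is a probability on ${\bf A}$ with $Q(b\mid b)=1$, and the \emph{chain rule} holds:
$$
Q(a\mid c)=Q(a\mid b)\cdot Q(b\mid c)\qquad\text{whenever } a\leq b\leq c \text{ and } b\neq\bot.
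$$
\end{definition}

\begin{example}\label{ex:two}
We shall need two kinds of conditional probabilities.
\begin{enumerate}[(i)]
\item A positive probability $P$ on ${\bf A}$ gives one, namely $P(a\mid b)=P(a\wedge b)/P(b)$.
\item A valuation $h$ of $\CA$ gives one, namely its values $h(a\mid b)$ on basic conditionals. Indeed, by (C2) and (C3) the map $h(\cdot\mid b)$ is a valuation of ${\bf A}$, hence a probability. Further, (C1) gives $h(b\mid b)=1$, and (C5) gives the chain rule because the meet of $\{0,1\}$ is multiplication. \qed
\end{enumerate}
\end{example}

\section{An expansion of conditional probabilities}\label{sec:exp}

For $c\in A$, let $\Ord(c)$ be the set of \emph{orderings} of $c$, that is, of sequences $\sigma=\langle\alpha_1,\ldots,\alpha_k\rangle$ which list the atoms below $c$ without repetition. If $\bot<b\leq c$, we write $\sigma[b]$ for the first term of $\sigma$ that lies below $b$. The \emph{weight} of $\sigma$ under a conditional probability $Q$ is
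\begin{equation}\label{eq:weight}
w_Q(\sigma)=\prod_{i=1}^{k}Q(\alpha_i\mid\alpha_i\vee\dots\vee\alpha_k).
\end{equation}
The only ordering of $\bot$ is the empty sequence, and its weight is $1$.

\begin{lemma}\label{lem:exp}
Let $Q$ be a conditional probability on ${\bf A}$, let $a\in A$ and let $\bot<b\leq c$. Then
\begin{equation}\label{eq:exp}
Q(a\mid b)=\sum_{\sigma\in\Ord(c):\ \sigma[b]\leq a}w_Q(\sigma).
\end{equation}
In particular, taking $a=b=c$, the weights of all orderings of $c$ add up to $1$.
\end{lemma}

\begin{proof}
We use induction on the number of atoms below $c$. Neither side changes if $a$ is replaced by $a\wedge b$, so assume $a\leq b$. Group the orderings of $c$ by their first term. Those beginning with $\alpha$ are the sequences $\sigma=\langle\alpha,\tau\rangle$ with $\tau\in\Ord(c\wedge\neg\alpha)$, and $w_Q(\sigma)=Q(\alpha\mid c)\cdot w_Q(\tau)$.
\begin{itemize}
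\item Let $\alpha\leq b$. Then $\sigma[b]=\alpha$ for every $\tau$. The weights $w_Q(\tau)$ add up to $1$, trivially if $c=\alpha$ (the base case) and by the inductive hypothesis otherwise. So the group contributes $Q(\alpha\mid c)$ if $\alpha\leq a$, and $0$ if not.
\item Let $\alpha\not\leq b$. Then $b\leq c\wedge\neg\alpha$ and $\sigma[b]=\tau[b]$. By the inductive hypothesis the group contributes $Q(\alpha\mid c)\cdot Q(a\mid b)$.
\end{itemize}
Summing over $\alpha\leq c$, the right-hand side of \eqref{eq:exp} is
$$
Q(a\mid c)+\bigl(1-Q(b\mid c)\bigr)\cdot Q(a\mid b),
$$
which equals $Q(a\mid b)$ by the chain rule.
\end{proof}

\section{The atoms of $\CA$}\label{sec:atoms}

From now on $\sigma=\langle\alpha_1,\ldots,\alpha_n\rangle$ ranges over $\Ord(\top)$. The counterpart in $\CA$ of the product \eqref{eq:weight} is
\begin{equation}\label{eq:omega}
\omega_\sigma=\bigsqcap_{i=1}^{n}(\alpha_i\mid\alpha_i\vee\dots\vee\alpha_n).
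\end{equation}

\begin{proposition}\label{prop:atoms}
The map $\sigma\mapsto\omega_\sigma$ is a bijection from $\Ord(\top)$ onto the set of atoms of $\CA$, and $\omega_\sigma\leq(a\mid b)$ iff $\sigma[b]\leq a$.
\end{proposition}

\begin{proof}
Put $e_\sigma(a\mid b)=1$ if $\sigma[b]\leq a$, and $e_\sigma(a\mid b)=0$ otherwise. This assignment respects (C1)--(C4), since $\sigma[b]$ is an atom below $b$. It also respects (C5): if $\sigma[c]\leq b$, then $\sigma[b]=\sigma[c]$ and the two sides agree, and otherwise both sides get the value $0$. By (F1), $e_\sigma$ extends to a valuation. Since $\sigma[\alpha_i\vee\dots\vee\alpha_n]=\alpha_i$, we have $e_\sigma(\omega_\sigma)=1$.

Now let $h$ be any valuation of $\CA$. By Example \ref{ex:two} (ii) it gives a conditional probability, whose weights are $w_h(\sigma)=h(\omega_\sigma)$. For it, Lemma \ref{lem:exp} with $c=\top$ reads
$$
\sum_\sigma h(\omega_\sigma)=1
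\qquad\text{and}\qquad
h(a\mid b)=\sum_\sigma h(\omega_\sigma)\cdot e_\sigma(a\mid b).
$$
By the first equation, $h(\omega_\sigma)=1$ for exactly one $\sigma$. By the second, $h=e_\sigma$ for this $\sigma$.

Therefore the $e_\sigma$ list all valuations without repetition, and $e_\sigma$ is the only one that sends $\omega_\sigma$ to $1$. By (F2), $\omega_\sigma$ is the atom of $e_\sigma$, and both claims follow.
\end{proof}

\section{Probabilities on $\CA$}\label{sec:prob}

\begin{definition}
The \emph{canonical extension} of a conditional probability $Q$ on ${\bf A}$ is the map defined, for $t\in\CA$, by
$$
\mu_Q(t)=\sum_{\sigma:\ \omega_\sigma\leq t}w_Q(\sigma).
$$
We write $\mu_P$ when $Q$ comes from a positive probability $P$ as in Example \ref{ex:two} (i).
\end{definition}

This $\mu_P$ is the map of \cite[Definitions 6.7 and 6.9]{FGH}. There the last term $\alpha_n$ of $\sigma$ is left out. This makes no difference, as $\alpha_n$ is determined by the other terms and the last factors of \eqref{eq:weight} and \eqref{eq:omega} are $1$ and $\top_{\mathfrak C}$.

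\begin{theorem}\label{thm:main}
For every conditional probability $Q$ on ${\bf A}$, the map $\mu_Q$ is a probability on $\CA$, and $\mu_Q(a\mid b)=Q(a\mid b)$ for all $a\in A$ and $b\in A'$. In particular, if $P$ is a positive probability on ${\bf A}$, then $\mu_P$ is a positive probability on $\CA$ and
$$
\mu_P(a\mid b)=\frac{P(a\wedge b)}{P(b)}.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:atoms} the $\omega_\sigma$ are the distinct atoms of $\CA$. Their weights are non-negative and add up to $1$ by Lemma \ref{lem:exp}, so $\mu_Q$ is a probability. The same two results give
$$
\mu_Q(a\mid b)=\sum_{\sigma:\ \sigma[b]\leq a}w_Q(\sigma)=Q(a\mid b).
$$
If $Q$ comes from a positive $P$, every factor in \eqref{eq:weight} is positive, and hence so is $\mu_P$.
\end{proof}

The two uses of the lemma can be seen side by side in a small case.

\begin{example}
Let ${\bf A}$ have atoms $\alpha_1,\alpha_2,\alpha_3$, and write $ijk$ for $\langle\alpha_i,\alpha_j,\alpha_k\rangle$. One instance of \eqref{eq:exp} is
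$$
Q(\alpha_1\mid\alpha_1\vee\alpha_2)=w_Q(123)+w_Q(132)+w_Q(312).
$$
As $Q$ ranges over the valuations, this says that $(\alpha_1\mid\alpha_1\vee\alpha_2)$ is the disjoint join $\omega_{123}\sqcup\omega_{132}\sqcup\omega_{312}$. For a positive probability with $P(\alpha_i)=p_i$, it says that
$$
\frac{p_1}{p_1+p_2}=\frac{p_1p_2}{p_2+p_3}+\frac{p_1p_3}{p_2+p_3}+\frac{p_3p_1}{p_1+p_2},
$$
so that this join has the required measure. \qed
\end{example}

\section{Related work on canonical extensions}\label{sec:related}

Earlier arguments come from two sources: the study of $\CA$ itself, and the study of random orderings.

\subsection{Algebras of conditionals}

In \cite{FGH} the content of our Proposition \ref{prop:atoms} is reached through order properties of $\CA$ (Proposition 3.8), normal forms (Proposition 4.1), an induction on partitions (Proposition 4.3) and two case analyses (Theorem 4.4 and Proposition 4.7). The weights are then summed with the help of two trees (Section 5) and four lemmas (6.8 and 6.10--6.12). Two ingredients of our proof come from that paper. Its Example 6.5 (i) observes that valuations are conditional probabilities, and the maps $e_\sigma$ are the interpretations of its Definition 7.4. Both appear there after the atoms have been found, and play no part in finding them.

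Flaminio, Gilio, Godo and Sanfilippo \cite{FGGS22a,FGGS23} treat arbitrary conditional probabilities. Building on the atomic structure from \cite{FGH}, they show that canonical extensions are compatible with passing to subalgebras of ${\bf A}$, and they deduce the agreement on basic conditionals. That compatibility is of independent interest, and we neither use nor reprove it. In \cite{FGGS22b} the same authors attach random quantities to compound conditionals by a recursion. Their account starts from de Finetti's called-off bets, which give the equation $Q(a\mid b)=Q(a\wedge b\mid\top)+Q(\neg b\mid\top)\,Q(a\mid b)$. The last step of Lemma \ref{lem:exp} is this equation relative to $c$.

\subsection{Random orderings}

For a positive $P$, the weights \eqref{eq:weight} form the Plackett--Luce distribution \cite{Luce,Plackett}. Identity \eqref{eq:exp} is then the classical fact that Luce's choice rule is induced by a random ordering; see Block and Marschak \cite{BM} and Luce and Suppes \cite{LS}. Related finite probability spaces have been used in the semantics of conditionals \cite{GS,WW}. Conditioning on the first term is a standard way to prove such a fact, and we claim no novelty for that step.

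Two other quick proofs of the positive case of \eqref{eq:exp} are folklore. One orders the atoms by independent exponential times with rates $P(\alpha)$. The other orders them by first appearance in an infinite sequence of independent draws, that is, in the product space of \cite{vF,GN}. Either may replace the trees of \cite{FGH}. However, they only produce a measure on orderings, and one must still show that the $\omega_\sigma$ are atoms and exhaust $\CA$. They do not apply directly to a valuation $h$, because $h(\cdot\mid\top)$ vanishes on all atoms but one. The induction of Lemma \ref{lem:exp} never divides, so it does apply. This is why the present proof needs neither an infinite probability space nor a separate analysis of the order of $\CA$.

\section{Conclusions}

We have derived the canonical extension theorem from the presentation of $\CA$ by means of a single identity. On $\{0,1\}$-valued conditional probabilities, the identity yields the $n!$ atoms of $\CA$ and the atoms below each basic conditional. On arbitrary conditional probabilities, it shows that the canonical extension has total mass $1$ and takes the intended values. The only other thing to check is that ``the first atom below $b$ lies below $a$'' respects the five defining relations.

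\end{document}
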